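\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{On character degrees of Sylow subgroups and $p$-parts of character degrees}
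\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a Sylow $p$-subgroup of a finite group $G$, and let $p^{e_p(G)}$ be the largest $p$-part of an irreducible character degree of $G$. Moret\'o has suggested that $e_p(P)\le 2e_p(G)$. We prove that $e_p(P)\le (2+C/p)e_p(G)$ for every finite group, where $C$ is an absolute constant. Hence the suggested inequality, which is best possible, holds whenever $p>Ce_p(G)$.

For $p$-solvable groups we show that the optimal factor is much smaller than $2$ when $p$ is large: it lies between $1+1/p$ and $1+C/p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a Sylow $p$-subgroup of a finite group $G$, and let $p^{e_p(G)}$ be the largest power of $p$ dividing the degree of some $\chi\in\Irr(G)$. Thus $p^{e_p(P)}$ is the largest character degree of $P$. By the It\^o--Michler theorem, $e_p(G)=0$ forces $e_p(P)=0$, and one would like to know how large $e_p(P)$ can be in general.

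Moret\'o \cite[Conjecture 4]{Mo03} conjectured that $e_p(P)$ is bounded in terms of $e_p(G)$, and he has suggested that the correct bound is
\begin{equation}\label{eq:conj}
e_p(P)\le 2e_p(G);
\end{equation}
see \cite[Section 4.1]{Mo26}. A linear bound was found by Moret\'o and Wolf \cite{MW} for solvable groups, and by Yang and Qian \cite{YQ} for all groups. Theorem A of \cite{YQ} gives
\begin{equation}\label{eq:YQ}
\log_p|G:O_p(G)|_p\le 23\,e_p(G)
\end{equation}
for every prime, and for $p\ge5$ the same paper gives $e_p(P)\le 8.5\,e_p(G)$.

We prove \eqref{eq:conj} for all finite groups up to a relative error $O(1/p)$. Consequently, for each value of $e_p(G)$, it holds exactly for all but finitely many primes.

\begin{thmA}
There is an absolute constant $C$ such that
\[ e_p(P)\le \Bigl(2+\frac Cp\Bigr)e_p(G) \]
for every finite group $G$, every prime $p$ and $P\in\Syl_p(G)$. In particular, $e_p(P)\le 2e_p(G)$ if $p>Ce_p(G)$. For every $p$ and every $e\geq 0$ there is a group with $e_p(G)=e$ and $e_p(P)=2e$.
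\end{thmA}

\bigskip

The bounds of \cite{MW,YQ} come from the elementary inequality
\begin{equation}\label{eq:basic}
e_p(P)\le e_p(O_p(G))+\log_p|G:O_p(G)|_p
\end{equation}
by estimating its two terms separately. Our main point is that, in a $p$-solvable group with $O_{p'}(G)=1$, a single character accounts for nearly all of both terms. As a result, the factor $2$ is far from the truth for $p$-solvable groups when $p$ is large.

\begin{thmB}
There is an absolute constant $C$ such that the following hold for every finite $p$-solvable group $G$ and $P\in\Syl_p(G)$.
\begin{enumerate}
\item $e_p(P)\le(1+C/p)\,e_p(G)$.
\item If $O_{p'}(G)=1$, then $e_p(G)\le e_p(O_p(G))+\log_p|G:O_p(G)|_p\le(1+C/p)\,e_p(G)$.
\end{enumerate}
For every $p$ there is a solvable group with $e_p(G)=p$ and $e_p(P)=p+1$.
\end{thmB}

So \eqref{eq:conj} holds for all $p$-solvable groups once $p\ge C$. If moreover $p>Ce_p(G)$, then every character degree of $P$ divides a character degree of $G$, and (2) is an exact formula for $e_p(G)$.

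To prove Theorem B we take a character $\theta$ of $O_p(G)$ of largest degree and multiply it by linear characters. The products have the same degree and form an affine space, in which we look for a point with a suitable stabilizer. The group acting on this space may have a large normal $p$-subgroup, so the usual orbit theorems do not apply. We show instead that the surviving $p$-elements $y$ can be forced to have $(y-1)^3$ of small rank, and that a $p$-group consisting of such elements is small.

The closest earlier orbit theorem is Yang's \cite[Theorem 3.3]{Ya}, for completely reducible solvable groups. The fixed point counts follow the method of Gluck and Wolf \cite{GW}, and colouring the blocks of imprimitivity is a standard device (see \cite{Do}). The passage from $p$-solvable to arbitrary groups follows the plan of \cite{YQ}, with a sharper estimate for simple groups. We use the classification of finite simple groups.

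\section{Orbit theorems for $p$-solvable groups}

All groups are finite. We use the following conventions.
\begin{enumerate}
\item $\nu$ is the $p$-adic valuation, and $\nu(X)=\nu(|X|)$ for a group $X$.
\item A point, a subset or an orbit is \emph{$p$-regular} if the corresponding stabilizer is a $p'$-group.
\item Modules are finite dimensional over $\F_p$ unless stated otherwise.
\item If $y$ acts on $V$, then $\rho_V(y)$ is the rank of $(y-1)^3$ on $V$. For a submodule $U$ we have
\begin{equation}\label{eq:rank}
\rho_U(y)+\rho_{V/U}(y)\le\rho_V(y)\le\dim U+\rho_{V/U}(y).
\end{equation}
\item ``$p$ is large'' means that $p\ge p_0$ for a suitable absolute constant $p_0$. Implied constants are absolute.
\end{enumerate}
Throughout this section $p$ is large. The first three lemmas collect known results.

\begin{lemma}\label{known}
Let $L\le\GL(V)$ be $p$-solvable with $O_p(L)=1$, where $V$ has dimension $d$ over a finite field of characteristic $p$.
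\begin{enumerate}
\item $\nu(L)\le dp/(p-1)^2\le 2d/p$.
\item Each element of $L$ of order $p$ has minimal polynomial of degree at least $p-1$.
\item If $p\nmid|L|$, then $\bC_L(v)\cap\bC_L(w)=1$ for some $v,w\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
See \cite{Wi}, \cite[Theorem B]{HH} and \cite{HP}, respectively.
\end{proof}

\begin{lemma}\label{simple}
Let $S$ be quasisimple and let $1_S\ne\chi\in\Irr(S)$.
\begin{enumerate}
\item $S$ is generated by two elements.
\item If $p\nmid|S|$ and $S$ has an automorphism of order $p$, then $|\chi(x)|\le\frac{19}{20}\chi(1)$ for all $x\in S\setminus Z(S)$.
\item If $S/Z(S)\cong\Alt(k)$, then $k\le3\chi(1)$. Otherwise $\log|S/Z(S)|=O((\log\chi(1))^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) see \cite{AG}. In (2), $S$ is of Lie type over a field with at least $2^p$ elements, and the bound is Gluck's \cite{Gl}. Part (3) follows from the known minimal degrees of projective representations; see \cite{LS} for groups of Lie type.
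\end{proof}

\begin{lemma}\label{perm}
Let $X$ be a primitive $p$-solvable permutation group of degree $m$ and of order divisible by $p$. Then $|X|<50m^{\sqrt m}$, and every nontrivial $p$-element of $X$ moves at least $m/3$ points.
\end{lemma}
\begin{proof}
As $m\ge p$, the group $X$ does not contain $\Alt(m)$, and the order bound is in \cite{Ma}. By \cite[Theorem 2]{LSa}, the minimal degree is at least $m/3$ unless $\Alt(k)^r\le X\le\Sym(k)\wr\Sym(r)$ with $k\geq5$, in a product action on subsets. In that case $k<p$. So a nontrivial $p$-element moves a coordinate, and it fixes at most $m/5$ points.
\end{proof}

\begin{lemma}\label{labels}
Let $X$ be a $p$-solvable group acting on a finite set $\Omega$.
\begin{enumerate}
\item Suppose that the action is faithful, and give the points positive weights that are constant on orbits. If $|\Omega|\ge2$, then there are $p$-regular subsets of three different total weights.
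\item Suppose that each $\omega\in\Omega$ has a set of labels, and that $X$ permutes the labels compatibly with its action on $\Omega$. If each $\omega$ has two labels that are not $X$-conjugate, then we can choose one label at each $\omega$ so that every $p$-element preserving the choice acts trivially on $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use induction on $m=|\Omega|$, noting that two weights occur when $m=1$. If $\Omega$ is the disjoint union of two nonempty invariant sets, then unions of subsets that are $p$-regular for the two induced groups give at least three weights. So let $X$ be transitive. Then we may replace weights by sizes.

Suppose that there is a nontrivial system of blocks. By induction, the group induced on a block has $p$-regular subsets of sizes $s_1\ne s_2$. Let $J$ be a set of blocks that is $p$-regular for the group induced on the system. Take a $p$-regular subset of size $s_1$ in each block in $J$, and one of size $s_2$ in each other block. A $p$-element stabilizing the union stabilizes $J$, hence every block, and so is trivial. Three sizes for $J$ give three sizes for the union.

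Let $X$ be primitive. If $p\nmid|X|$, all subsets are $p$-regular. Otherwise $m\ge p$, and by Lemma~\ref{perm} an element of order $p$ has at most $5m/6$ cycles. Thus fewer than $50m^{\sqrt m}2^{5m/6}<2^{m-1}$ subsets fail to be $p$-regular. Since $2\binom m{\lfloor m/2\rfloor}<2^{m-1}$, the others have at least three sizes.

(2) Above each orbit on $\Omega$ fix two orbits of labels. Let $J\subseteq\Omega$ be $p$-regular for the induced group. Use labels from the first orbits on $J$, and from the second orbits elsewhere.
\end{proof}

\begin{lemma}\label{jordan}
Let $y\in\GL(V)$ have order $p$ and normalize a $p'$-subgroup $K$. Then $\rho_V(y)\ge\frac14\dim[V,[u,y]]$ for all $u\in K$.
\end{lemma}
\begin{proof}
Extend scalars to $\bar\F_p$. Since $[u,y]$ is a $p'$-element, the right side is additive over composition factors. By \eqref{eq:rank} we may assume that $V$ is an irreducible $K\langle y\rangle$-module. Then either $V$ is induced from $K$, and so is free over $\langle y\rangle$, or $V_K$ is irreducible. In the second case $V\otimes V^*$ is a direct summand of $\bar\F_pK$, on which $y$ acts by permuting a basis. Hence its Jordan blocks have size $1$ or $p$. The tensor square of a Jordan block of size $i$ has a block of size $3$ if $2\le i\le p-2$. So in both cases the Jordan blocks of $y$ on $V$ have size $1$, $p-1$ or $p$. It follows that $\rho_V(y)\ge\frac12\dim[V,y]\ge\frac14\dim[V,[u,y]]$.
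\end{proof}

We now turn to primitive linear groups. Put $c=1/160$.

\begin{prop}\label{primitive}
Let $L\le\GL(W)$ be $p$-solvable, irreducible and primitive.
\begin{enumerate}
\item $\rho_W(y)\ge c\dim W$ for every nontrivial $p$-element $y\in L$.
\item Either $L$ has at least two $p$-regular orbits on $W$, or $L$ normalizes a field $\F\subseteq\End(W)$ with $\dim_\F W=1$.
\end{enumerate}
\end{prop}
\begin{proof}
Normal subgroups of $L$ act homogeneously. Hence $\bC_W(S)=0$ for each component $S$, and $\bC_W(z)=0$ for each nontrivial element $z$ of an abelian normal subgroup. Also $F^*(L)$ is a $p'$-group containing its centralizer.

(1) Replacing $y$ by a $p$-power of itself does not increase $\rho_W(y)$, so let $y$ have order $p$. By Lemma~\ref{jordan} it suffices to find $x=[u,y^{\pm1}]$ with $u\in F^*(L)$ and $\dim[W,x]\ge\frac1{40}\dim W$.

Suppose that $y$ acts nontrivially on some $O_r(L)$. By Thompson's critical subgroup theorem, it acts nontrivially on a characteristic subgroup $D$ of class at most $2$. Choose $1\ne x=[u,y]$ with $u\in D$. Either $x$ or some $[x,w]$ with $w\in D$ is a nontrivial element of $Z(D)$. So $\dim[W,x]\ge\frac12\dim W$.

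Suppose that $y$ moves a component $S=\langle u_1,u_2\rangle$. Put $X_\pm=\langle[u_1,y^{\pm1}],[u_2,y^{\pm1}]\rangle\le SS^{y^{\pm1}}$. As $S$, $S^y$ and $S^{y^{-1}}$ are distinct, they commute, and $[X_+,X_-]=S$. Since $[W,S]=W$, one of the four generators $x$ has $\dim[W,x]\ge\frac14\dim W$.

In the remaining case $y$ induces a nontrivial automorphism on a component $S$. Some $x=[u,y]$ with $u\in S$ is then noncentral in $S$. The Brauer character $\phi$ of $W_S$ has no trivial constituent, so Lemma~\ref{simple}(2) gives $\frac1{20}\dim W\le\phi(1)-\operatorname{Re}\phi(x)\le2\dim[W,x]$.

(2) We may assume that $p$ divides $|L|$. Let $Z$ be a maximal abelian normal subgroup of $L$. It generates a field $\F$ of order $p^f$. Put $d=\dim_\F W$, $N=fd$ and $L_0=\bC_L(Z)$, so that $|L:L_0|$ divides $f$. We may assume that $d\ge2$. Either $p\mid f$, or $p$ divides $|L_0|$ and then $d\ge p-1$ by Lemma~\ref{known}(2). In particular $N\ge p-1$.

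Step 1. We show that $|L:Z|\le|W|^{c/4}$.

Let $E=F^*(L_0)$ and $F=\bF(L_0)$. By the choice of $Z$, we have $Z(E)=Z(F)=Z$ and $F$ has class at most $2$. Write $E/Z=F/Z\times S_1\times\dots\times S_t$ with the $S_i$ nonabelian simple. The absolutely irreducible constituents of $W_E$ are Galois conjugate, hence faithful. So $d_0d_1\cdots d_t\le d$, where $d_0^2=|F:Z|$ and $d_i\ge2$ is the degree of a projective representation of $S_i$. In particular $E/Z$ is generated by at most $2\log_2d$ elements. The group $L_0/Z$ acts faithfully on $E$ and trivially on $Z$. The subgroup that also centralizes $E/Z$ embeds in $\Hom(E/Z,Z)$, and $Z$ is cyclic. Therefore
\[ |L_0:Z|\le|E:Z|^{1+2\log_2d}. \]

Let $k$ be the largest integer such that some $S_i$ is $\Alt(k)$, with $k=0$ if there is none. Then $k<p$, and we claim that $k^2\le3N$. If $p\mid f$, this follows from $k\le3d$. Otherwise take $y\in L_0$ of order $p$, and let $S$ be a component with $S/Z(S)\cong\Alt(k)$. If $y$ moves $S$, then $d\ge2^{p-1}k/3$. If not, then $y$ centralizes $S$ and acts on the multiplicity spaces of $S$ in $W\otimes_\F\bar\F_p$. One of these has dimension at least $p-1$ by Lemma~\ref{known}(2), so $d\ge(p-1)k/3$. This proves the claim. Lemma~\ref{simple}(3) now yields $\log_p|L:Z|=O(\sqrt N(\log N)^3)$, which is at most $cN/4$ as $N\ge p-1$.

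Step 2. We count the vectors that are not $p$-regular.

If $p$ divides $|L_0|$, then $|Z|\le|W|^{1/(p-1)}$ and $|L|\le|W|^{c/2}$. By (1), there are at most $|W|^{1-c/2}$ such vectors. If $p\nmid|L_0|$, then each element of order $p$ acts nontrivially on $\F$, and so fixes $|W|^{1/p}$ vectors. Here $|L|\le|W|^{1/2+c/4}$, and there are at most $|W|^{1/2+c/4+1/p}$ such vectors. In both cases more than half of the vectors are $p$-regular, while $|L|<|W|/2$.
\end{proof}

\begin{prop}\label{large}
Let $KY\le\GL(V)$, where $K$ is a normal $p'$-subgroup and $Y$ is a $p$-group acting faithfully on $K$. Then $\rho_V(y)\ge p\,\nu(Y)/640$ for some $y\in Y$.
\end{prop}
\begin{proof}
Put $L=[K,Y]Y$. By coprime action, $O_p(L)=1$ and $L$ is generated by the conjugates of $Y$. Let $I_1,\dots,I_s$ be the nontrivial composition factors of $V_L$. Their sum is faithful, so $\sum\dim I_j\ge p\,\nu(Y)/2$ by Lemma~\ref{known}(1).

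We claim that $\rho_{I_j}(y)\ge c\dim I_j$ for all $y$ outside a proper subgroup of $Y$. If $I_j$ is primitive, this is Proposition~\ref{primitive}(1). Otherwise $L$ permutes primitively the summands of some nontrivial decomposition of $I_j$, and $Y$ permutes them nontrivially. If $y$ moves a summand, then it moves at least a third of them by Lemma~\ref{perm}. In a cycle of length $l\ge p$, the map $(y-1)^3$ is injective on the sum of $l-3$ consecutive summands. So $\rho_{I_j}(y)\ge\frac13(1-\frac3p)\dim I_j$, as claimed.

By \eqref{eq:rank}, the average of $\rho_V$ over $Y$ is at least $\frac c2\sum\dim I_j\ge p\,\nu(Y)/640$.
\end{proof}

Semilinear groups need not have $p$-regular vectors. For them we use a vector together with a group element.

\begin{prop}\label{semilinear}
Let $V=\bigoplus_{\omega\in\Omega}W_\omega$, where $W_\omega$ has dimension $1$ over a field $\F_\omega\subseteq\End(W_\omega)$. Let $X\le\GL(V)$ be $p$-solvable and permute the pairs $(W_\omega,\F_\omega)$. Then there are a $p'$-element $g\in X$ and $v\in\bC_V(g)$ such that $\bC_X(g)\cap\bC_X(v)$ is a $p'$-group.
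\end{prop}
\begin{proof}
Let $T=\prod\F_\omega^\times$ and $A=X\cap T$, and let $B$ be the kernel of $X$ on $\Omega$. Then $B/A$ is abelian. Write the subgroup generated by its elements of order $p$ as $AY/A$, with $Y$ elementary abelian. Thus $AY\trianglelefteq X$, and each element of order $p$ in $B$ has the form $y^a$ with $y\in Y$ and $a\in A$.

The group $Y_\omega=\bC_Y(\F_\omega)$ acts trivially on $W_\omega$ and has index $1$ or $p$ in $Y$. Partition $\Omega$ into \emph{classes} according to the subgroup $Y_\omega$. Then $X$ permutes the classes. Choose $0\ne e_\omega\in\bC_{W_\omega}(Y)$, and put $U_\omega=[\F_\omega^\times,Y]$. For $S\subseteq\Omega$ put $U_S=\prod_{\omega\in S}U_\omega$ and $W_S=\bigoplus_{\omega\in S}W_\omega$. If $\omega$ lies in the class $\kappa$, then $U_\kappa=[\bC_T(Y_\omega),Y]$. Coprime action therefore gives
\[ T=\bC_T(Y)\times\prod_\kappa U_\kappa,\qquad A=\bC_A(Y)\times\prod_\kappa A_\kappa,\qquad\text{where }A_\kappa=A\cap U_\kappa. \]
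A \emph{label} at $\kappa$ is a pair $(g,v)\in A_\kappa\times W_\kappa$, with $v$ fixed by $g$, such that
\begin{enumerate}
\item[(i)] the support of $v$ is $p$-regular for the group induced on $\kappa$ by its stabilizer $X_\kappa$;
\item[(ii)] every element of order $p$ in $B$ that fixes $g$ and $v$ acts trivially on $W_\kappa$.
\end{enumerate}
We claim that each class has two nonconjugate labels. If $Y$ is trivial on $W_\kappa$, take $(1,\sum_{\omega\in S}e_\omega)$ for $p$-regular subsets $S$ of different sizes. So assume that $Y$ is nontrivial on $W_\kappa$.

Let $S\subseteq\kappa$ be $p$-regular with $|U_S|\ne|A_\kappa|$. We construct a label with support $S$. The projection $\pi:A_\kappa\to U_S$ is not bijective. If $1\ne g\in\ker\pi$, then $(g,\sum_{\omega\in S}e_\omega)$ is a label, because an element $y^a$ that is nontrivial on $W_\kappa$ has no nontrivial fixed point on $U_\kappa$. Otherwise choose $t\in U_S\setminus\pi(A_\kappa)$ and put $v=\sum_{\omega\in S}t_\omega e_\omega$. Suppose that $y^a$ fixes $v$ and is nontrivial on $W_\kappa$. Then $Y$ fixes $t_\omega a_\omega^{-1}$ for all $\omega\in S$. So $t$ is the image under $\pi$ of the $A_\kappa$-component of $a$, a contradiction. Thus $(1,v)$ is a label.

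If $|\kappa|\ge2$, apply Lemma~\ref{labels}(1) with weights $\log|U_\omega|$. At least two of the three weights differ from $\log|A_\kappa|$, and they give nonconjugate labels. Let $\kappa=\{\omega\}$, and write $|\F_\omega|=p^f$, where $p\mid f$. There are three cases.
\begin{enumerate}
\item $1<A_\kappa<U_\omega$. Both $S=\emptyset$ and $S=\kappa$ give labels.
\item $A_\kappa=U_\omega$. All pairs $(g,0)$ with $1\ne g\in U_\omega$ are labels. Their $X_\kappa$-orbits have size at most $f<|U_\omega|-1$.
\item $A_\kappa=1$. All $y^a$ that are nontrivial on $W_\omega$ have the same fixed space $W_0$ there, of order $p^{f/p}$. So $(1,v)$ is a label for each $v\in W_\omega\setminus W_0$. As $X_\kappa$ stabilizes $W_0$, it induces on $W_\omega$ a group of order at most $f|W_0|<|W_\omega\setminus W_0|$.
\end{enumerate}
This proves the claim.

Choose labels $(g_\kappa,v_\kappa)$ as in Lemma~\ref{labels}(2), and put $g=\prod g_\kappa$ and $v=\sum v_\kappa$. An element of order $p$ fixing $g$ and $v$ would stabilize every class. It would then lie in $B$ by (i), and be trivial by (ii).
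\end{proof}

\begin{theorem}\label{orbit}
Let $L\le\GL(V)$ be $p$-solvable and completely reducible, and let $X$ be any subgroup of $L$. Then there are a $p'$-element $g\in X$ and $v\in\bC_V(g)$ such that $\bC_X(g)\cap\bC_X(v)$ is a $p'$-group.
\end{theorem}
\begin{proof}
Write $V=\bigoplus W_\omega$, where $L$ permutes the summands and the stabilizer of $W_\omega$ induces an irreducible primitive group on it. Let $V_1$ be the sum of those $W_\omega$ on which this group has at least two $p$-regular orbits, and let $V_2$ be the sum of the rest. Using $p$-regular vectors as labels in Lemma~\ref{labels}(2), we find $v_1\in V_1$ such that every $p$-element of $\bC_L(v_1)$ centralizes $V_1$. By Proposition~\ref{primitive}(2), we may apply Proposition~\ref{semilinear} to $\bC_X(V_1)$ acting on $V_2$. This gives $g$ and $v_2$, and we take $v=v_1+v_2$.
\end{proof}

By an \emph{affine space} over an $X$-module $U$ we mean an $X$-set on which $U$ acts regularly and compatibly with $X$. In the next result neither faithfulness nor complete reducibility is assumed.

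\begin{theorem}\label{affine}
Let $X$ have a normal $p$-complement $K$, and let $\cA$ be an affine space over an $X$-module $U$. Then there are $g\in K$ and a point $\alpha\in\cA$ fixed by $g$ such that $\rho_U(y)\le3\nu(X)$ for every $p$-element $y\in\bC_X(g)$ that fixes $\alpha$.
\end{theorem}
\begin{proof}
Put $n=\nu(X)$. The fixed points of $K$ form an affine space $\cA_0$ over $\bC_U(K)$, and $\cA\cong\cA_0\times[U,K]$ as $X$-sets. Two irreducible $X$-modules with a common $K$-constituent are isomorphic, since the $p$-group $X/K$ fixes a nonzero $K$-homomorphism between them. Hence $[U,K]=\bigoplus U_j$, where all composition factors of the submodule $U_j$ are isomorphic to one module $I_j$.

Let $U''$ be the sum of the $U_j$ of composition length at most $2$. Let $U'$ be the sum of $\bC_U(K)$ and the other $U_j$. Then $\cA=\cA'\times U''$, where $\cA'$ is an affine space over $U'$. Let $I'$ and $I''$ be the direct sums of the $I_j$ with $U_j\le U'$ and $U_j\le U''$, respectively.

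Step 1. We choose a point of $\cA'$.

There are submodules $\bC_U(K)\le M_0\le M_1\le U'$ with $U'/M_1\cong M_1/M_0\cong I'$, and every summand $I_j$ of $I'$ is a composition factor of $M_0$. As a $K$-module, $\cA'/M_0=U'/M_0$ is $I'\oplus I'$. By Lemma~\ref{known}(3) it has a point whose stabilizer $X_1$ satisfies $X_1\cap K=\bC_K(I')$. This intersection acts trivially on $\cA'$, so $X_1$ induces on $\cA'$ a group of order at most $p^n$. The fibre over the chosen point is an affine space over $M_0$. An element $y\in X_1$ with $\dim[M_0,y]>n$ fixes a proportion less than $p^{-n}$ of it. So some point $\alpha'$ of the fibre is fixed by no such element.

Let $X_2\le X_1$ be the stabilizer of $\alpha'$, and let $y\in X_2$. Then $\dim[I',y]\le\dim[M_0,y]\le n$. Thus $y-1$ has rank at most $n$ on each of $U'/M_1$, $M_1/M_0$ and $M_0$. It follows that $\rho_{U'}(y)\le3n$.

Step 2. We choose a vector of $U''$.

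There is a surjection $U''\to I''$ whose kernel embeds in $I''$. Apply Theorem~\ref{orbit} to the images of $X_2\le X$ in $\GL(I'')$. Lift the resulting element to a $p'$-element $g\in X_2$, which lies in $K$. Lift the resulting vector to $v\in\bC_{U''}(g)$, and put $\alpha=(\alpha',v)$. A $p$-element $y\in\bC_X(g)$ that fixes $\alpha$ lies in $X_2$ and acts trivially on $I''$. So $(y-1)^2$ vanishes on $U''$, and $\rho_U(y)=\rho_{U'}(y)\le3n$.
\end{proof}

\section{Character degrees of a group and of its Sylow $p$-subgroups}

Here we prove the upper bounds, beginning with those of Theorem B. We use freely that $e_p(N)\le e_p(G)$ and $e_p(G/N)\le e_p(G)$ for $N\trianglelefteq G$.

\begin{theorem}\label{psolvable}
There is an absolute constant $C_1$ such that, for every prime $p$ and every $p$-solvable group $G$ with $O_{p'}(G)=1$,
\[ e_p(O_p(G))+\nu(G/O_p(G))\le(1+C_1/p)\,e_p(G). \]
\end{theorem}
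\begin{proof}
The left side is at most $24e_p(G)$ by \eqref{eq:YQ}, so we may assume that $p$ is large. Put $N=O_p(G)$, $K=O_{p'}(G/N)$ and $M/N=O_{p',p}(G/N)$. Write $a=e_p(N)$ and $n=\nu(M/N)$. By \cite[Lemmas 1.2.3 and 1.2.5]{HH}, the group $G/N$ acts faithfully on $V=\Irr(N/\Phi(N))$, we have $\bC_{G/N}(K)\le K$, and $G/M$ acts faithfully on the Frattini quotient of $(M/N)/K$. As $O_p(G/M)=1$, Lemma~\ref{known}(1) gives
\begin{equation}\label{eq:top}
\nu(G/N)\le(1+2/p)\,n.
\end{equation}

Choose $\theta_0\in\Irr(N)$ of degree $p^a$. Put $\cA=\{\lambda\theta_0:\lambda\in V\}$ and $V_0=\{\lambda\in V:\lambda\theta_0=\theta_0\}$. Each member of $V_0$ is a constituent of $\theta_0\bar\theta_0$, so $\dim V_0\le2a$. Let $X$ be the stabilizer of $\cA$ in $M/N$. Then $X$ has a normal $p$-complement, and $\cA$ is an affine space over the $X$-module $V/V_0$. Let $g\in K\cap X$ and $\theta\in\cA$ be given by Theorem~\ref{affine}.

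Let $T$ be the stabilizer of $\theta$ in $M/N$. Then $T\le X$ and $g\in K_1=K\cap T$. Take $Y\in\Syl_p(\bC_T(g))$ and $Y\le Q\in\Syl_p(T)$. By Theorem~\ref{affine} and \eqref{eq:rank}, we have $\rho_V(y)\le3n+2a$ for all $y\in Y$. Proposition~\ref{large}, applied to $KY$ acting on $V$, gives
\[ \nu(Y)\le640(3n+2a)/p\le1920(a+n)/p. \]

The stabilizer in $Q$ of the $K_1$-class of $g$ is $Y$. The actions of $Q$ on the classes of $K_1$ and on $\Irr(K_1)$ are isomorphic \cite[Theorem 13.24]{Is}, so some $\varphi\in\Irr(K_1)$ has stabilizer $Y$ in $Q$. Let $\hat\theta$ be the canonical extension of $\theta$ to the preimage of $K_1$ \cite[Corollary 8.16]{Is}; it is $T$-invariant. By Gallagher's theorem, $\hat\theta\varphi$ is irreducible and has stabilizer $K_1Y$ in $T$. An irreducible character of the preimage of $T$ lying over $\hat\theta\varphi$ therefore has degree divisible by $p^a|Q:Y|$. By the Clifford correspondence it induces irreducibly to $M$. Hence
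\[ e_p(G)\ge e_p(M)\ge a+n-\nu(Y)\ge(1-1920/p)(a+n). \]
Together with \eqref{eq:top}, this proves the theorem.
\end{proof}

Theorem~\ref{psolvable} is the second inequality of Theorem B(2). The first one, like \eqref{eq:basic}, holds because $\chi(1)/\theta(1)$ divides $|G:N|$ whenever $\chi\in\Irr(G)$ lies over $\theta\in\Irr(N)$ and $N\trianglelefteq G$ \cite[Corollary 11.29]{Is}. Theorem B(1) follows on applying \eqref{eq:basic} and (2) to $G/O_{p'}(G)$.

For simple groups we need characters whose defect stays small after all automorphisms are adjoined.

\begin{lemma}\label{defect}
Let $p$ be large, and let $S$ be a nonabelian simple group of order divisible by $p$. Then there is $\xi\in\Irr(S)$ whose stabilizer in $\Aut(S)$ satisfies
\[ \nu(\Aut(S)_\xi)-\nu(\xi(1))\le4\nu(S)/p. \]
\end{lemma}
\begin{proof}
The group $S$ has a character of $p$-defect zero \cite{Mi,Wil,GO}. This character will do if $\nu(\Out(S))\le4\nu(S)/p$. So let $S$ be of Lie type over a field of order $q=r^f$, with $r$ prime. Let $\tilde S=\mathbf G^F$ be its group of inner-diagonal automorphisms, where $\mathbf G$ is simple and adjoint of rank $\ell$, and put $d=|\tilde S:S|$. Then $\nu(\Out(S))=\nu(d)+\nu(f)$.

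Put $b=\nu(k)$ if $S=\operatorname{PSL}^\epsilon_k(q)$ and $p\mid q-\epsilon$, and put $b=0$ otherwise. If $b>0$, then $\nu(S)\ge k-2\ge pb/2$. Thus $\nu(d)\le b\le2\nu(S)/p$ in all cases, and we are done if $\nu(f)\le2\nu(S)/p$. This holds if $r=p$, since then $\nu(S)\ge f$. It also holds if $r\ne p$ and $\ell\ge p^2$. Indeed, $d|S|$ is then divisible by $\prod_{i=1}^p(q^{i(p-1)}-1)$, and each factor is divisible by $p^{\nu(f)}$. We may therefore assume that $r\ne p$, $p\mid f$ and $\ell<p^2$. In particular $q\ge2^p$.

Step 1. There is a maximal torus $T$ of $\tilde S$ with $\nu(T)\le b$.

In each row below, $\tilde S$ has maximal tori of both orders, and one of them has this property.
\[
\begin{array}{l|l|l}
A^\epsilon_{k-1}&(q^k-\epsilon^k)/(q-\epsilon)&q^{k-1}-\epsilon^{k-1}\\
B_\ell,\,C_\ell,\,G_2,\,F_4,\,E_7,\,E_8&(q-1)^\ell&(q+1)^\ell\\
D_\ell&(q-1)^\ell&(q^{\ell-1}+1)(q+1)\\
{}^2D_\ell&q^\ell+1&(q^{\ell-1}+1)(q-1)\\
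E_6^\epsilon&(q-\epsilon)^6&q^6+\epsilon q^3+1\\
{}^3D_4&(q^2+q+1)^2&(q^2-q+1)^2\\
{}^2B_2&q+\sqrt{2q}+1&q-\sqrt{2q}+1\\
{}^2G_2,\,{}^2F_4&(q-1)^{\ell/2}&(q+1)^{\ell/2}
\end{array}
\]

Step 2. Many irreducible characters of $\tilde S$ have degree $|\tilde S:T|_{r'}$.

Let $T^*=\mathbf T^{*F}$ be the dual torus in the simply connected dual group, and let $\Lambda$ be the character lattice of $\mathbf T^*$. On $\Lambda\otimes\mathbb R$ the map $F$ multiplies lengths by $q$ or $\sqrt q$. Hence $|T^*|=|\Lambda:(F-1)\Lambda|\ge(\sqrt q-1)^\ell$. Suppose that a root $\alpha$ has order $j$ on $T^*$. Then $j\alpha=(F-1)x$ for some $0\ne x\in\Lambda$. Since $x$ pairs nontrivially with some coroot, $|x|\ge|\alpha|/4$, and so $j\ge(\sqrt q-1)/4$. There are at most $4\ell^2<4p^4$ roots. Thus at least half of the elements of $T^*$ lie in the kernel of no root, and have centralizer $\mathbf T^*$.

Each such element gives, up to sign, an irreducible Deligne--Lusztig character of degree $|\tilde S:T|_{r'}$ \cite[Chapter 7]{Ca}. At most $|W|$ of them give the same character, where $W$ is the Weyl group. At most $d$ irreducible characters of $\tilde S$ lie over one $\tilde S$-orbit in $\Irr(S)$. So our characters lie over at least $(\sqrt q-1)^\ell/(2d|W|)$ different orbits.

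Step 3. One of these orbits is moved by the field automorphism of order $p$.

Write $F=F_0^p$ for a Steinberg endomorphism $F_0$ of $\mathbf G$, and let $\gamma$ be its restriction to $\tilde S$. Then $\gamma$ generates the unique subgroup of order $p$ of $\Aut(S)/\tilde S$. By Brauer's permutation lemma, the number of $\gamma$-invariant $\tilde S$-orbits in $\Irr(S)$ is at most the number of $\gamma$-invariant classes of $\tilde S$. By Shintani descent the latter is the number of classes of $\mathbf G^{F_0}$, which is at most $27.2\,q^{\ell/p}$ by \cite{FG}. Since $(2d|W|)^{1/\ell}=O(\ell)=O(p^2)$ and $q\ge2^p$, this is less than the number found in Step 2.

Take $\xi$ in an orbit from Step 2 that is not $\gamma$-invariant. Then $\nu(\Aut(S)_\xi)\le\nu(\tilde S)$, while $\nu(\xi(1))\ge\nu(\tilde S)-\nu(T)-\nu(d)$. The difference is at most $2b\le4\nu(S)/p$.
\end{proof}

\begin{theorem}\label{radicalfree}
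There is an absolute constant $C_2$ such that $\nu(G)\le(1+C_2/p)\,e_p(G)$ for every prime $p$ and every group $G$ with no nontrivial normal $p$-solvable subgroup.
\end{theorem}
\begin{proof}
By \eqref{eq:YQ} we may assume that $p$ is large. The socle of $G$ is a product $S_1\times\dots\times S_m$ of nonabelian simple groups of order divisible by $p$, and its centralizer is trivial. Choose $\xi_i\in\Irr(S_i)$ as in Lemma~\ref{defect}, and let $T$ be the inertia group of $\xi=\xi_1\times\dots\times\xi_m$. Then $\nu(T)\le\nu(m!)+\sum\nu(\Aut(S_i)_{\xi_i})$, and $\nu(m!)\le m/(p-1)\le2\nu(G)/p$. If $\chi\in\Irr(G)$ lies over $\xi$, then
\[ \nu(\chi(1))\ge\nu(G)-\nu(T)+\nu(\xi(1))\ge(1-6/p)\,\nu(G).\qedhere \]
\end{proof}

\begin{theorem}\label{general}
Let $G$ be any finite group and $P\in\Syl_p(G)$. Let $R$ be the largest normal $p$-solvable subgroup of $G$. Then
\[ e_p(P)\le(1+C_1/p)\,e_p(R)+(1+C_2/p)\,e_p(G/R). \]
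\end{theorem}
\begin{proof}
Passing to $G/O_{p'}(G)$ does not change $P$ or $G/R$, and does not increase $e_p(R)$. So we may assume that $O_{p'}(R)=1$. Put $N=O_p(G)=O_p(R)$. By \eqref{eq:basic}, $e_p(P)\le e_p(N)+\nu(R/N)+\nu(G/R)$. Now apply Theorem~\ref{psolvable} to $R$ and Theorem~\ref{radicalfree} to $G/R$.
\end{proof}

This gives the bound of Theorem A with $C=C_1+C_2$. If $p>Ce_p(G)$, then the integer $e_p(P)$ is less than $2e_p(G)+1$, and \eqref{eq:conj} follows.

\section{Examples}

Two examples complete the proofs of Theorems A and B. In both, $p$ is any prime. The first shows that the factor $2$ in \eqref{eq:conj} is needed; we include it for completeness and claim no novelty for it.

\begin{example}
Let $U$ be the group of upper unitriangular matrices in $\SL_2(p)$. Let $H=\SL_2(p)\times U$ act on the $2\times2$ matrices over $\F_p$ by $m\mapsto h^{-1}mu$. Let $A$ be the dual module, and put $G=A\rtimes H$. We identify $\Irr(A)$ with the set of matrices.

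If $m$ is invertible, its stabilizer is $\{(mum^{-1},u):u\in U\}$, of order $p$. If $m$ has rank $1$, its stabilizer is abelian of order $p$ or $p^2$. So the characters of $G$ over any $m\ne0$ have degree with $p$-part at most $p$. Since $e_p(H)=1$, we get $e_p(G)=1$. On the other hand, an invertible antidiagonal matrix has trivial stabilizer in $U\times U$. Hence $P=A\rtimes(U\times U)$ has $e_p(P)=2$. The direct product of $e$ copies of $G$ is the group required in Theorem A.
\end{example}

\begin{example}
Let $\F$ be the field of order $p^p$, and let $N=\F^3$ with product
\[ (x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy'). \]
Let $t\in\F^\times$ act by $(x,y,z)\mapsto(tx,y,tz)$, and let the Frobenius automorphism $\sigma$ act on each coordinate. The group $G=N\rtimes(\F^\times\rtimes\langle\sigma\rangle)$ is solvable.

The nonlinear irreducible characters of $N$ have degree $p^p$ and correspond to the nontrivial characters of $Z(N)$. The group $\F^\times$ permutes them regularly. So each has an inertia quotient of order $p$, and the characters of $G$ above it have degree $p^p(p^p-1)$. The characters of $G/N'$ have degree with $p$-part at most $p$. Thus $e_p(G)=p$. Since $\sigma$ moves some character of $Z(N)$, the Sylow subgroup $P=N\langle\sigma\rangle$ has $e_p(P)=p+1$.
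\end{example}

Remark: We have not proved \eqref{eq:conj} in full. Theorem A leaves open the range $e_p(G)\ge p/C$, and we have not computed $C$. By Theorem~\ref{general}, in a counterexample both $e_p(R)$ and $e_p(G/R)$ must exceed $(1-C/p)\,e_p(G)$. So for large $p$ it remains to treat groups in which, as in Example 4.1, the contributions of $R$ and $G/R$ are nearly equal and almost mutually exclusive.

\end{document}
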